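# Online convex covering beyond monotone gradients: the sharp ratio, symmetric costs, and a polynomial barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Huang and Kang gave an $O(\tau\log n)^\tau$-competitive algorithm for online covering with a convex homogeneous degree-$\tau$ polynomial cost having nonnegative coefficients. We show that the optimal ratio is $(1+o(1))(\tau\ln d)^\tau$ for each fixed $\tau$, where $d\le n$ is the row sparsity. We attain it for a much larger class of costs, whose gradients need not be monotone. For every monotone symmetric norm we obtain ratio $O(\sqrt{\log n\log d})$, and the optimal $O(\log d)$ for fractional set cover. For arbitrary monotone norms we prove a lower bound of $\Omega(n^{1/3})$, which disproves a conjecture of Kesselheim, Molinaro and Singla.

## 1. Introduction

A nondecreasing cost $f:\mathbb R_+^n\to\mathbb R_+$ is given. Constraints $a\cdot x\ge1$ arrive online, where $0\ne a\in\mathbb R_+^n$ has at most $d$ nonzero entries. The bound $2\le d\le n$ is known, and $d=n$ is always allowed. The algorithm maintains a feasible $x$ and may only increase its coordinates. It is $\alpha$-competitive if $f(x)\le\alpha f(y)$ for every feasible $y$. *Fractional set cover* is the case of 0/1 rows.

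Our algorithms are deterministic, and we make no claims about running time. Our lower bounds also hold for randomized algorithms against oblivious adversaries: replacing the iterates by their expectations gives a deterministic algorithm that is no worse, by convexity.

### Previous results

Let $\rho$ be the ratio of the largest to the smallest nonzero constraint coefficient.

* **Monotone gradients.** For convex degree-$\tau$ polynomials with nonnegative coefficients, Chan, Huang and Kang [1] obtained $O(\tau\log n)^\tau$ in the homogeneous case, and $O(\tau\log m)^\tau$ with $m$ monomials. Buchbinder et al. [2] and the merged paper [3] obtained $O(\tau\log d)^\tau$ for convex costs with monotone gradient and growth exponent $\tau$. For homogeneous costs, the explicit bound in [2] evaluates to $(4\tau\ln(1+2d^2))^\tau\approx(8\tau\ln d)^\tau$. The lower bound is $\Omega(\tau\log d)^\tau$ for large $d$ [4, 5].
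* **Compositions of norms.** Nagarajan and Shen [6] obtained $O(\log(D\rho))$ for sums of $\ell_q$ norms, where $D$ bounds both $d$ and the sizes of the norms' supports. Kesselheim, Molinaro and Singla [7] treated compositions of $p$-supermodular norms, that is, norms whose $p$th power has increasing increments. For an $\ell_p$ norm of $\ell_q$ norms their ratio is $O(pq\log^2(D\rho))$.
* **Symmetric norms.** The ratio $O(\log^2n\log d)$ is proved in [7]. For fractional set cover, Kesselheim, Molinaro, Patton and Singla [8] recently obtained $O(\log n\log d)$ by a minimax argument. They also obtained $O(\log d)$ for Orlicz norms and Lovász extensions.
* **General norms.** It is conjectured in [7] that every monotone norm is approximated within a factor $\operatorname{polylog}n$ by a $(\operatorname{polylog}n)$-supermodular norm. This would give polylogarithmic ratios for all monotone norms.

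### New results

Let $\tau\ge1$. Call $F:\mathbb R_+^k\to\mathbb R_+$ **$\tau$-bounded** if it is continuous, convex and nondecreasing, $F(0)=0$, and $F(su)\le s^\tau F(u)$ for all $s\ge1$. Monotone norms are 1-bounded.

Say that $F$ has **increasing increments** if $F(u+h)-F(u)\le F(v+h)-F(v)$ whenever $u\le v$ and $h\ge0$. For differentiable $F$, this means that $\nabla F$ is monotone.

A **submodular gauge** is a continuous, nondecreasing, positively homogeneous $N:\mathbb R_+^n\to\mathbb R_+$ satisfying
$$N(u\vee v)+N(u\wedge v)\le N(u)+N(v).$$
These are essentially the submodular norms of [9]. Examples are nonnegative linear forms, weighted $\ell_q$ norms of any subset of the coordinates ($1\le q\le\infty$), and Lovász extensions of monotone submodular set functions. The last class includes $T_k$, the sum of the $k$ largest coordinates.

Define
$$\Lambda_d=\min_{0<\varepsilon<1}\frac{1+\varepsilon}{(1-\varepsilon)^2}\ln\Big(1+\frac d{\varepsilon^2}\Big).$$
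Taking $\varepsilon=1/(2+\ln d)$ shows that $\Lambda_d\le\ln d+2\ln\ln d+O(1)$.

**Theorem 1 (sharp ratio).**

(a) Let $f=F(N_1,\dots,N_k)$, where $F$ is $\tau$-bounded with increasing increments and the $N_j$ are submodular gauges. There is an online algorithm such that every feasible $y$ satisfies
$$f(x)\le f(\tau\Lambda_d\,y)\le(\tau\Lambda_d)^\tau f(y).$$

(b) For fixed $\tau$ and $n\to\infty$, there are costs $\sum_j(\sum_{i\in P_j}x_i)^\tau$ in $n$ variables for which every online algorithm has ratio at least $(1-o(1))(\tau\ln n)^\tau$.

The case $N_j(x)=x_j$ of (a) contains both parts of the main theorem of [1], and the covering bound of [2, 3]. Together, (a) and (b) determine the optimal ratio in those settings up to a factor $1+o(1)$. For an $\ell_p$ norm of $\ell_q$ norms with arbitrary overlapping supports, taking $F(u)=\sum_j u_j^p$ gives ratio $p\Lambda_d$. This is independent of $q$, $\rho$ and the support sizes.

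**Theorem 2 (no gradient assumption).** Let $f$ be $\tau$-bounded. The following ratios are achievable, with absolute implied constants:

(a) $O(\sqrt{\log n\log d})^\tau$, if $f$ is symmetric under permutations of the coordinates;

(b) $O(\log(d\rho))^\tau$, if $f$ is symmetric and all nonzero coefficients lie in a known interval $[1,\rho]$;

(c) $O(\sqrt n)^\tau$ in general.

Thus every monotone symmetric norm admits ratio $O(\log n)$, and ratio $O(\log d)$ for fractional set cover. Both bounds are optimal already for $\ell_1$. Part (c) is a short consequence of John's theorem, included for comparison with the next result.

**Theorem 3 (barriers).** Let $2\le d\le n$.

(a) Some monotone norm on $\mathbb R^n$ forces ratio $\Omega((n/d)^{1/3}\log d)$, even for fractional set cover.

(b) Some monotone symmetric norm on $\mathbb R^n$ forces ratio
$$\Omega\left(\log d\cdot\Big(\frac{\log n}{\log(d\log n)}\Big)^{1/3}\right).$$

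**Corollary 4.** There is a monotone norm $N$ on $\mathbb R^n$ such that $\alpha p=\Omega(n^{1/3})$ whenever a $p$-supermodular norm $M$ satisfies $N\le M\le\alpha N$ on $\mathbb R_+^n$. Hence the conjecture of [7] is false.

*Proof.* Take $N$ from Theorem 3(a) with $d=2$. Theorem 1(a), applied to $M^p$, gives $N(x)\le M(x)\le p\Lambda_2M(y)\le\alpha p\Lambda_2N(y)$. ∎

## 2. One algorithm and one inequality

All our upper bounds use a derivative-free form of the multiplicative update of [2]. It is driven by a continuous nondecreasing *potential* $\Phi$ with $\Phi(0)=0$. The analysis is purely primal, and $\Phi$ need not be convex.

Fix $0<\varepsilon<1$ and put
$$\delta=\frac\varepsilon d,\qquad\kappa=\frac{1+\varepsilon}{(1-\varepsilon)^2},\qquad L=\ln\Big(1+\frac d{\varepsilon^2}\Big).$$
We write $z$ for the current point, initially $0$, and $x$ for the final point.

**Algorithm.** When a violated constraint $a\cdot z\ge1$ arrives, let
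$$\Delta=\min\{\Phi(z')-\Phi(z):z'\ge z,\ a\cdot z'\ge1\}.$$

* If $\Delta=0$, move to a minimizer, one coordinate at a time.
* Otherwise put $\eta=\varepsilon\Delta/(1+\varepsilon)$ and make repeated passes through the support of $a$. On visiting $i$, increase $z_i$ until the Stieltjes integral $\int d\Phi/(a_iz_i+\delta)$ over this visit reaches $\eta$. End the round as soon as $a\cdot z=1$, even in the middle of a visit.

The minimum exists because it suffices to change coordinates in the support of $a$, and only up to $1/a_i$. Each completed visit increases $\Phi$ by at least $\delta\eta$, while $z$ stays in a compact box. So each round terminates, and the trajectory consists of finitely many axis-parallel segments.

Fix a feasible $y$. Define the nonincreasing function
$$\psi(t)=\frac{\mathbf 1[t<1/\varepsilon]}{t+\delta}.$$
It satisfies $\int_0^\infty\psi=L$ and $\psi(t)\le1/t$. The **charge** of a continuous nondecreasing function $G$ is the integral along the trajectory
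$$C(G)=\int\psi(z_i/y_i)\,dG(z).$$
Here $i$ is the coordinate currently moving, and the integrand is $0$ if $y_i=0$. The charge is linear in $G$.

**Lemma 5.** $\Phi(x)\le\kappa\,C(\Phi)$.

*Proof.* We prove the inequality round by round. Rounds with $\Delta=0$ do not increase $\Phi$. Consider another round, in which $\Phi$ increases by $A\ge\Delta$ and $m$ passes are completed.

A pass ending at $z^+$, complete or not, increases $\Phi$ by at most
$$\eta\sum_{i:a_i>0}(a_iz_i^++\delta)\le\eta(1+\varepsilon)\le\varepsilon A.$$
At most one pass is incomplete, so $(1-\varepsilon)A\le m\eta(1+\varepsilon)$.

Now take a complete pass ending at $z^+$. Call an index $i$ in the support of $a$ *good* if $z_i^+<y_i/\varepsilon$. The other indices contribute at most $\varepsilon\,a\cdot z^+\le\varepsilon$ to $a\cdot y$. Hence $\sum_{i\text{ good}}a_iy_i\ge1-\varepsilon$. Throughout the visit to a good $i$,
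$$(a_iz_i+\delta)\,\psi(z_i/y_i)=\frac{a_iz_i+\delta}{z_i/y_i+\delta}\ge\min(a_iy_i,1).$$
The pass therefore contributes at least $\eta\sum_{i\text{ good}}\min(a_iy_i,1)\ge\eta(1-\varepsilon)$ to the charge. The round contributes at least $m\eta(1-\varepsilon)\ge A/\kappa$. ∎

**Lemma 6.** Every submodular gauge satisfies $C(N)\le L\,N(y)$.

*Proof.* Fix $b\in\mathbb R_+^n$. Suppose that $z$ moves to $z'$ along coordinate $i$, with $z_i'\le b_i$. The join of $z$ and $z'\wedge b$ is $z'$, and their meet is $z\wedge b$. Therefore
$$N(z')-N(z)\le N(z'\wedge b)-N(z\wedge b).$$
Summing along the trajectory gives
$$\int\mathbf 1[z_i<b_i]\,dN\le N(x\wedge b)\le N(b).$$
Write $\{t:\psi(t)>h\}=[0,s(h))$, so that $\int_0^\infty s(h)\,dh=L$. Then
$$C(N)=\int_0^\infty\!\!\int\mathbf 1[z_i<s(h)y_i]\,dN\,dh\le\int_0^\infty N(s(h)y)\,dh=L\,N(y).\qquad∎$$

## 3. Proof of Theorem 1

### Upper bound

Run the algorithm with $\Phi=f$, choosing $\varepsilon$ so that $\kappa L=\Lambda_d$. Put $u=(N_j(x))_j$ and $v=(N_j(y))_j$.

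A convex function is differentiable almost everywhere. So there are points $u'>u$, arbitrarily close to $u$, at which $g=\nabla F(u')\ge0$ exists. For $p\le p'\le u$, split $p'-p$ into $m$ equal steps. Increasing increments give
$$F(p')-F(p)\le m\Big(F\big(u'+\tfrac{p'-p}m\big)-F(u')\Big)\ \longrightarrow\ g\cdot(p'-p)\qquad(m\to\infty).$$
Thus $df\le\sum_jg_j\,dN_j$ along the trajectory. Lemmas 5 and 6 yield
$$F(u)\le\kappa\sum_jg_jC(N_j)\le\Lambda_d\,g\cdot v.$$

The growth condition gives $g\cdot u'\le\tau F(u')$. By convexity,
$$\tau F(u)\le g\cdot(\tau\Lambda_dv)\le F(\tau\Lambda_dv)+g\cdot u'-F(u')\le F(\tau\Lambda_dv)+(\tau-1)F(u').$$
Letting $u'\to u$ gives $f(x)=F(u)\le F(\tau\Lambda_dv)=f(\tau\Lambda_dy)$. The second inequality in (a) is the growth condition. ∎

### Lower bound

Let $H_b=\sum_{j\le b}1/j$. We use a standard gadget (compare [5]).

**Harmonic game.** Take variables $x_{g,c}$ with $g$ in a finite set $G$ and $c\in[b]$, and a number $v>0$. Initially all $b$ columns are live. Present the constraint
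$$\sum_{g\in G}\ \sum_{c\text{ live}}x_{g,c}\ge v,$$
then kill the live column with the largest sum. Repeat until no column is live.

When $j$ columns are live, the killed one has sum at least $v/j$. So the algorithm's total mass is at least $vH_b$. On the other hand, let $c^*$ be the last column killed. For *any* $g\in G$, setting $x_{g,c^*}=v$ satisfies all these constraints. With $|G|=1$, this gives the lower bound $H_d$ for $\ell_1$.

We combine this game with a machine-retirement adversary, as in [10]. The job sizes come from the near-extremal sequence for Hardy's inequality.

Let $m=\lceil e^{\sqrt{\ln n}}\rceil$ and $b=\lfloor n/m^2\rfloor$. There are $m$ machines. Machine $j$ owns a set $P_j$ of $mb$ variables, $b$ for each of $m$ stages. The stages are numbered $r=m,m-1,\dots,1$, and $r$ machines are active in stage $r$.

In stage $r$, play the harmonic game on that stage's variables, with $G$ the set of active machines and $v=v_r=r^{-1/\tau}$. Add to each active machine's *load* the current mass of its variables for this stage. Then retire the least loaded active machine, and name it machine $r$.

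Offline, stage $r$ can be served on machine $r$. So the optimum is at most $\sum_rv_r^\tau=H_m$.

Put $h_k=H_b\sum_{r=k}^mv_r/r$. Retirements never decrease the average active load. Hence at the end of the game in stage $k$, machines $1,\dots,k$ have average load at least $h_k$. Later stages add at least $H_b\sum_{r<k}v_r$ to these machines. The final loads $\ell_j$ therefore satisfy
$$\sum_{j\le k}\ell_j\ge kh_k+H_b\sum_{r<k}v_r=\sum_{j\le k}h_j\qquad\text{for every }k.$$
Since $h_j$ is nonincreasing, convexity and summation by parts give
$$\sum_j\ell_j^\tau-\sum_jh_j^\tau\ge\tau\sum_jh_j^{\tau-1}(\ell_j-h_j)\ge0.$$

Let $\theta=1/\ln n$. For $j\le\theta^\tau m$,
$$h_j\ge H_b\int_j^mt^{-1-1/\tau}\,dt\ge(1-\theta)\tau H_b\,j^{-1/\tau}.$$
The algorithm pays at least $\sum_j\ell_j^\tau$, so its ratio is at least
$$\big((1-\theta)\tau H_b\big)^\tau\,\frac{H_{\lfloor\theta^\tau m\rfloor}}{H_m}=(1-o(1))(\tau\ln n)^\tau.\qquad∎$$

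## 4. Proof of Theorem 2

In this section $\varepsilon=1/2$, so $\kappa=6$ and $L=\ln(1+4d)$. A monotone norm or seminorm is understood to depend only on the absolute values of the coordinates.

### 4.1 Reduction to norms, and part (c)

Suppose $f(e_i)=0$. By the growth condition, $f$ vanishes on the $i$th axis. Convexity then gives $f(z+se_i)\le(1-\theta)f(z/(1-\theta))$, which tends to $f(z)$ as $\theta\to0$. So constraints involving $i$ can be satisfied at no cost, and we discard them together with the variable.

Now, for each $\lambda>0$, the set $\{z:f(|z|)\le\lambda\}$ is the unit ball of a monotone norm $N_\lambda$. This norm is symmetric if $f$ is.

**Lemma 7.** Let $\alpha\ge1$. Suppose that for each $\lambda$ some online algorithm guarantees $N_\lambda(x)\le\alpha$ whenever a feasible $y$ has $N_\lambda(y)\le1$. Then $f$ admits ratio $(4\alpha)^\tau$.

*Proof.* For $j\in\mathbb Z$, phase $j$ consists of the constraints after whose arrival the offline optimum lies in $(2^{\tau(j-1)},2^{\tau j}]$. Feed them to a fresh algorithm with $\lambda=2^{\tau j}$, obtaining $x^{(j)}$. Output $x=\sum_jx^{(j)}$.

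Let $\ell$ be the last phase, and put $\theta_j=2^{j-\ell-1}$, so that $\sum_j\theta_j\le1$. Then
$$f(x)\le\sum_j\theta_jf(x^{(j)}/\theta_j)\le\sum_j\theta_j(\alpha/\theta_j)^\tau2^{\tau j}\le(\alpha2^{\ell+1})^\tau\le(4\alpha)^\tau\,\mathrm{OPT}.\qquad∎$$

It therefore suffices to treat a monotone norm $N$. We use John's theorem [11] in the following form. For every monotone seminorm $\Psi$ on $\mathbb R^m$, there are $c_i\ge0$ with
$$\Psi(v)\le\Big(\sum_ic_iv_i^2\Big)^{1/2}\le\sqrt m\,\Psi(v).\tag{1}$$
Indeed, after deleting the coordinates with $\Psi(e_i)=0$, the maximum-volume ellipsoid in the unit ball is unique. It is therefore invariant under sign changes, and hence axis-parallel.

For (c), apply (1) to $N$ and use $\Phi(z)=\sum_ic_iz_i^2$. Since $\psi(t)\le1/t$,
$$C(\Phi)\le2\sum_ic_ix_iy_i\le2\sqrt{\Phi(x)\Phi(y)}.$$
Lemma 5 gives $N(x)\le\sqrt{\Phi(x)}\le12\sqrt{\Phi(y)}\le12\sqrt n\,N(y)$. ∎

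### 4.2 A potential with no logarithmic loss

Write $z_{(1)}\ge z_{(2)}\ge\cdots$ for the sorted coordinates, with $z_{(j)}=0$ for $j>n$. Define
$$W_k(z)=\frac1k\sum_{j\le k}\big(j\,z_{(j)}\big)^2.$$
This function is continuous and nondecreasing, but in general not convex. The next lemma says that a single scale of ranks can be controlled without losing the factor $L$. It was suggested by the role of Doob's weak-type inequality in [8].

**Lemma 8.** $C(W_k)\le4\sqrt{W_k(x)}\;T_k(y)$.

*Proof.* Write $W=W_k(x)$; we may assume $W>0$. Let $\theta_j=j^2/k$ for $0\le j\le k$, and $\theta_j=0$ for $j>k$.

Except at finitely many points of the trajectory, the moving coordinate $i$ has a unique rank $j$, and $dW_k=2\theta_jz_i\,dz_i$. Since $\psi(t)\le1/t$,
$$C(W_k)\le2\sum_iy_i\mu_i,\qquad\text{where }\mu_i=\int\theta_{\operatorname{rank}(i)}\,dz_i.$$

The sum of the $\mu_i$ is the total increase of $\sum_j\theta_jz_{(j)}$. By Cauchy–Schwarz,
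$$\sum_i\mu_i=\sum_{j\le k}\theta_jx_{(j)}\le\Big(\sum_{j\le k}\theta_j\Big)^{1/2}\sqrt W\le k\sqrt W.$$

When $z_i$ passes through the value $u$, its rank is at most $\nu(u)=|\{l:x_l\ge u\}|$. Therefore
$$\mu_i\le\int_0^\infty\theta_{\min(k,\nu(u))}\,du=\sum_{j\le k}(\theta_j-\theta_{j-1})x_{(j)}\le\frac2k\sum_{j\le k}j\,x_{(j)}\le2\sqrt W.$$

So the vector $\mu/(2\sqrt W)$ lies in $[0,1]^n$ and has sum at most $k$. Its inner product with $y$ is at most $T_k(y)$. ∎

### 4.3 Part (b)

By Lemma 7, we may assume $N(y)\le1$. Let $\varphi(k)$ be the norm of a 0/1 vector with $k$ ones. Averaging over permutations of the $k$ largest coordinates of $y$ shows that
$$\varphi(k)\,T_k(y)/k\le N(y)\le1.$$

Let $K$ be the least positive integer with $42(K+1)2^{-K}<1/(2d\rho)$. Then $K=O(\log(d\rho))$. For $0\le j\le K$, let $k_j$ be the least $k\le n$ with $\varphi(k)>2^j$, or $n+1$ if there is none. Put
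$$\Phi_j=(2^j/k_j)^2\,W_{k_j}$$
if $k_j\le n$, and $\Phi_j=0$ otherwise. Run the algorithm with $\Phi=\sum_j\Phi_j$.

Lemma 8 gives $C(\Phi_j)\le4\sqrt{\Phi_j(x)}$. Put $R=\sum_j\sqrt{\Phi_j(x)}$. By Cauchy–Schwarz and Lemma 5,
$$R^2\le(K+1)\Phi(x)\le24(K+1)R.$$
Also $W_k(x)\ge(kx_{(k)})^2/3$. Hence
$$\sum_{j=0}^K2^jx_{(k_j)}\le\sqrt3\,R\le42(K+1).\tag{2}$$

The solution we output is
$$\hat x_i=\min(1,2x_i)\cdot\mathbf 1\big[x_i\ge1/(2d\rho)\big].$$
It is nondecreasing over time. It is feasible because the discarded coordinates contribute at most $1/2$ to any constraint, and a coordinate capped at $1$ satisfies every constraint containing it.

By (2) and the choice of $K$, we have $\hat x_{(k_K)}=0$. Entries of $\hat x$ with rank below $k_0$ are at most $1$. Entries with rank in $[k_j,k_{j+1})$ are at most $2x_{(k_j)}$. Since $\varphi(k_j-1)\le2^j$, the triangle inequality and (2) give
$$N(\hat x)\le1+\sum_{j<K}2x_{(k_j)}\,2^{j+1}\le1+168(K+1).\qquad∎$$

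### 4.4 Part (a)

We split the ranks into $O(\log n)$ dyadic scales. Lemma 8 controls short runs of scales, and Lemma 6 controls long runs.

**Decomposing the norm.** Let $J=\lceil\log_2n\rceil$. Put $B_0=\{1\}$ and $B_j=\{2^{j-1}+1,\dots,2^j\}$ for $1\le j\le J$. For an interval $I\subseteq\{0,\dots,J\}$, define
$$S_j(z)=\sum_{i\in B_j}z_{(i)},\qquad S_I=\sum_{j\in I}S_j,\qquad U_I=T_{2^{\max I}}=\sum_{j\le\max I}S_j.$$

By duality and the rearrangement inequality, $N(z)=\sup_w\sum_iw_iz_{(i)}$. Here $w$ ranges over the nonnegative nonincreasing vectors in the dual unit ball, padded with zeros.

Given such a $w$, let $\omega_j$ be its first entry in $B_j$, rounded up to an integer power of two; zero stays zero. For $i\in B_j$ we have $w_i\le\omega_j\le2w_{\lceil i/2\rceil}$. Consequently,
$$\sum_iw_iz_{(i)}\le\sum_j\omega_jS_j(z)\le4N(z).\tag{3}$$

Let $P$ range over the maximal intervals on which $\omega$ has a constant positive value $\omega_P$. These values are distinct powers of two in decreasing order, so
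$$\sum_P\omega_PU_P(y)=\sum_jS_j(y)\sum_{P:\max P\ge j}\omega_P\le2\sum_j\omega_jS_j(y)\le8N(y).\tag{4}$$

For each power of two $r$ with $1\le r\le J+1$, let $\mathcal D_r$ be the family of dyadic intervals $[sr,(s+1)r)\cap\mathbb Z$ contained in $\{0,\dots,J\}$. Thus $|\mathcal D_r|\le(J+1)/r$. Partition each $P$ into maximal dyadic intervals; there are at most two of each length. Let $\mathcal D_r(w)$ consist of all the resulting pieces of length $r$, and let $\omega_I$ be the value of $\omega$ on a piece $I$.

Define a monotone seminorm on $\mathbb R^{\mathcal D_r}$ by
$$\Psi_r(v)=\sup_w\sum_{I\in\mathcal D_r(w)}\omega_I|v_I|.$$
It depends only on $N$. By (3) and (4),
$$N(x)\le\sum_r\Psi_r\big((S_I(x))_I\big),\qquad\Psi_r\big((U_I(y))_I\big)\le16N(y).\tag{5}$$

**A potential for each interval.** For $I\in\mathcal D_r$, put
$$G_I=\begin{cases}U_I^2&\text{if }r\ge L,\\ 2r\sum_{j\in I}W_{2^j}&\text{if }r<L.\end{cases}$$
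We claim that
$$S_I^2\le G_I,\qquad C(G_I)\le6\min(r,L)\sqrt{G_I(x)}\;U_I(y).\tag{6}$$

If $r\ge L$, then $S_I\le U_I$, and Lemma 6 gives $C(U_I^2)\le2U_I(x)C(U_I)\le2L\,U_I(x)U_I(y)$.

If $r<L$, Cauchy–Schwarz gives
$$S_j^2\le W_{2^j}\sum_{i\in B_j}\frac{2^j}{i^2}\le2W_{2^j},$$
and hence $S_I^2\le r\sum_{j\in I}S_j^2\le G_I$. By Lemma 8,
$$C(G_I)\le8r\sum_{j\in I}\sqrt{W_{2^j}(x)}\;U_I(y)\le8r\sqrt{G_I(x)/2}\;U_I(y).$$
This proves (6).

**Combining the potentials.** Apply (1) to each $\Psi_r$, obtaining weights $c_I$ for $I\in\mathcal D_r$. Put
$$Q_r=\sum_{I\in\mathcal D_r}c_IG_I,\qquad\beta_r=\min(r,L)\sqrt{\frac{J+1}r},\qquad\beta=\sum_r\beta_r.$$
Summing two geometric series gives $\beta\le7\sqrt{(J+1)L}$.

Run the algorithm with $\Phi=\sum_rQ_r/\beta_r$, and let $R=\sum_r\sqrt{Q_r(x)}$. By (1), (5) and (6), we have $N(x)\le R$. The same three facts and Cauchy–Schwarz give
$$C(Q_r)\le6\min(r,L)\sqrt{Q_r(x)}\Big(\sum_{I\in\mathcal D_r}c_IU_I(y)^2\Big)^{1/2}\le96\,\beta_r\sqrt{Q_r(x)}\;N(y).$$
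Finally, by Cauchy–Schwarz and Lemma 5,
$$R^2\le\beta\,\Phi(x)\le6\beta\,C(\Phi)\le576\,\beta R\,N(y).$$
Thus $N(x)\le576\,\beta N(y)=O(\sqrt{\log n\log d})\,N(y)$. ∎

## 5. Proof of Theorem 3

We compress a binary tree of depth $q$ into $O(q^3)$ coordinates by random labelling, in the spirit of Schulman's tree codes [12]. Polynomial lower bounds for online packing problems on a known graph were obtained earlier, by a recursive construction, in [13].

Let $E=[q]^3\times\{0,1\}$. For each binary string $\sigma$ of length $t-1<q$ and each $r\in[q]$, choose a label $h(\sigma,r)\in[q]$. The node $\sigma$ then has $q$ disjoint *pairs*
$$\{(t,r,h(\sigma,r),0),\ (t,r,h(\sigma,r),1)\},\qquad r\in[q].$$
For a leaf $s\in\{0,1\}^q$, define
$$X_s=\{(t,r,h(s_{<t},r),s_t):t,r\in[q]\},$$
$$Y_s=\{(t,r,h(s_{<t},r),1-s_t):t,r\in[q]\}.$$

**Lemma 9.** The labels can be chosen so that $|X_s\cap Y_{s'}|\le5q$ for all leaves $s,s'$.

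*Proof.* Choose the labels independently and uniformly. If $s=s'$, the intersection is empty. Otherwise let $t_0$ be the first position where $s$ and $s'$ differ. Levels before $t_0$ contribute nothing, and level $t_0$ contributes $q$.

Later levels contribute at most the number $Z$ of pairs $(t,r)$ with $t>t_0$ and $h(s_{<t},r)=h(s'_{<t},r)$. This is a sum of at most $q^2$ independent Bernoulli$(1/q)$ variables, so $\mathbb E\,e^Z\le e^{(e-1)q}$. Hence
$$\Pr[Z>4q]\le e^{(e-5)q}<4^{-q}.$$
A union bound over the $4^q$ pairs of leaves finishes the proof. ∎

Fix such labels and let $b=\lfloor d/2\rfloor$. In both constructions, each $e\in E$ owns a set of variables, whose sum we denote by $x(e)$. Any remaining variables are unused. Norms are defined on $\mathbb R_+^n$ and extended by taking absolute values.

### Part (a)

Take $q=\lfloor(n/(2b))^{1/3}\rfloor\ge1$, and give each $e$ exactly $b$ variables. Define
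$$N(x)=\max\Big\{\|x\|_\infty,\ \max_s\sum_{e\in Y_s}x(e)\Big\}.$$

The adversary walks down the tree. At node $s_{<t}$, it plays the harmonic game with $v=1$ on each of the node's $q$ pairs, taking $G$ to be the pair. The rows are 0/1 and have at most $2b\le d$ nonzero entries. The algorithm places total mass at least $qH_b$ on these pairs. The adversary chooses $s_t$ so that the elements with last coordinate $1-s_t$ carry at least half of this mass.

At the leaf $s$, we have $N(x)\ge\sum_{e\in Y_s}x(e)\ge q^2H_b/2$. Every pair played contains an element of $X_s$. So a feasible $y$ is obtained by setting one suitable variable of each $e\in X_s$ to $1$. Lemma 9 gives $N(y)\le5q$. The ratio is at least $qH_b/10$. ∎

**Remark.** Apply the same adversary to the degree-$q$ polynomial $\sum_s(\sum_{e\in Y_s}x(e))^q$. It forces ratio at least
$$\frac{(q^2H_b/2)^q}{2^q(5q)^q}=(qH_b/20)^q$$
with only $2q^3b$ variables. So for each fixed $c>0$, the lower bound $\Omega(\tau\log n)^\tau$ for polynomial costs holds for all degrees $\tau\le n^{1/3-c}$.

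### Part (b)

We encode the elements of $E$ as different scales. Identify $E$ with $[m]$, where $m=2q^3$, and put $B=bm^2$. Element $e$ owns $B^{2e}$ *cells*, each consisting of $b$ variables.

Let $w^s$ equal $B^{-e}$ on the variables of each $e\in Y_s$, and $0$ elsewhere. Define the monotone symmetric norm
$$N(x)=\max_s\sum_iw^s_{(i)}x_{(i)}.$$

**The game on a pair $\{e,e'\}$.** Initially all variables of $e$ and $e'$ are live. While both elements have a live variable, choose in each a cell containing one. Let $V$ and $V'$ be the sets of live variables in these two cells, and present
$$B^e\sum_{i\in V}x_i+B^{e'}\sum_{i\in V'}x_i\ge1.$$
One of the two terms is at least $1/2$. Kill the largest live variable in the corresponding cell.

At the end, one element, say $e$, has no live variables. Each of its cells has mass at least $B^{-e}H_b/2$, so $B^{-e}x(e)\ge H_b/2$.

Offline, either element $e$ of the pair can serve the whole game. In each of its cells, give the value $B^{-e}$ to a variable that is still live or, if there is none, to the one killed last.

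**The walk.** Walk down the tree as before, playing this game on each pair. Choose $s_t$ so that the elements with last coordinate $1-s_t$ carry at least half of the node's total weighted mass $\sum_eB^{-e}x(e)$. At the leaf $s$,
$$N(x)\ge w^s\cdot x\ge q^2H_b/4.$$

There is a feasible $y$ whose nonzero entries consist of $B^{2e}$ copies of $B^{-e}$ for each $e\in X_s$. Consider any matching of the coordinates of $y$ with those of some $w^{s'}$. Elements $e\in X_s$ and $e'\in Y_{s'}$ contribute at most
$$B^{-e-e'}\min\big(B^{2e},\,bB^{2e'}\big)$$
to the inner product. This is at most $1$ if $e=e'$, and at most $b/B=m^{-2}$ otherwise. By Lemma 9, $N(y)\le5q+1\le6q$. The ratio is at least $qH_b/24$.

The construction uses at most $2bB^{2m}=\exp(O(q^3\log(dq)))$ variables. This is at most $n$ for
$$q=\Big\lfloor c\,\Big(\frac{\log_2 n}{\log_2(d\log_2 n)}\Big)^{1/3}\Big\rfloor,$$
where $c>0$ is a small absolute constant. If this $q$ is $0$, the claim follows from the lower bound $H_d$ for $\ell_1$. ∎

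## 6. What remains open

Theorem 1 is asymptotically exact. For symmetric norms, Theorem 2 is tight up to constants for fractional set cover, and for general rows whenever $d\ge n^{\Omega(1)}$.

For constant $d$, we do not determine the exact exponents. The worst ratio lies between $\Omega(n^{1/3})$ and $O(n^{1/2})$ for monotone norms. For symmetric norms with arbitrary coefficients, it lies between $(\log n)^{1/3-o(1)}$ and $O((\log n)^{1/2})$.
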